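\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\s}{\mathfrak S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Permutation models for bond lattices]{On Permutation Models for Bond Lattices:\\ The Homogenized Linial Arrangement and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lazar and Wachs showed that the intersection lattice of the homogenized Linial arrangement is a bond lattice whose M\"obius function counts certain permutations with restricted positions according to their cycles. We determine all graphs, and all sets of restrictions, for which such a formula holds. The restrictions correspond bijectively to certain orientations of the pairs of vertices at distance two, and a product formula counts them. They exist if and only if an auxiliary graph is bipartite, and if and only if the multivariate independence polynomial generates the principal minors of a matrix. The homogenized Linial arrangement of rank $2n-1$ has exactly $4^{n-1}$ of them. We also give a Dowling analog for all of these graphs, and we extend the generating function of Lazar and Wachs to the Whitney polynomial, which yields all face numbers in types A and B.
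\end{abstract}

\maketitle

\section{Introduction}

The braid arrangement $\{x_i=x_j: 1\le i<j\le n\}$ has the partition lattice $\Pi_n$ as its intersection lattice, and the M\"obius function of $\Pi_n$ counts permutations. Write $\cyc(\sigma)$ for the partition formed by the orbits of a permutation $\sigma$. Then
$$|\mu(\hat0,\pi)|=\#\{\sigma\in\s_n:\cyc(\sigma)=\pi\}.$$
By Zaslavsky's theorem \cite{Z}, summing over $\pi$ gives the number of regions, $n!$.

Hetyei \cite{H} proved that the \emph{homogenized Linial arrangement}
$$\mathcal H_{2n-1}=\{x_i-x_j=y_i:1\le i<j\le n+1\}$$
has $h_n$ regions, where $h_n=2,8,56,608,\dots$ is a median Genocchi number. Lazar and Wachs \cite{LW,LW2} identified its intersection lattice with the bond lattice of the graph $\Gamma_{2n}$ on $[2n]$ in which $i<j$ are adjacent when $i$ is odd and $j$ is even. Call $\sigma\in\s_{2n}$ a \emph{D-permutation} if $\sigma(i)\ge i$ for odd $i$ and $\sigma(i)\le i$ for even $i$. Their main result \cite[Theorem 3.5]{LW} is
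\begin{equation}\label{LWeq}
|\mu(\hat0,\pi)|=\#\{\text{D-permutations }\sigma:\cyc(\sigma)=\pi\}.
\end{equation}
From it they deduced that $|\mu(\hat0,\hat1)|$ is the Genocchi number $g_n$ and that the characteristic polynomials satisfy
\begin{equation}\label{LWgf}
\sum_{n\ge1}\chi_{\mathcal L(\mathcal H_{2n-1})}(t)\,x^n=\sum_{n\ge1}\frac{(t-1)_n(t-1)_{n-1}\,x^n}{\prod_{k=1}^n(1-k(t-k)x)},
\end{equation}
where $(a)_n$ is the falling factorial.

Other instances of \eqref{LWeq} are known. It holds for all Ferrers graphs \cite{LW2}, and Lazar \cite{L} extended \eqref{LWgf} to some families of these. Lin and Yan \cite{LY} and Pan and Zeng \cite{PZ}, settling a conjecture from \cite{LW2}, showed that D-permutations can be replaced by permutations all of whose drops go from an even to an odd number. Continued fractions for D-permutations appear in \cite{PZ,DS}. Poddar, Sawant and Shankar \cite{PSS} proved an analog of \eqref{LWeq} for a family of homogenized graphical Shi arrangements. All of these graphs are incomparability graphs of posets. For the incomparability graph of a poset $P$, the permutations that never satisfy $\sigma(v)<_Pv$ give such a formula. This follows from work of Chow \cite{C} and of Grinberg and Stanley \cite{GS}; see \cite{MS}.

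Here we find all instances. A \emph{board} on a finite set $V$ is a $V\times V$ matrix $M$ of zeros and ones, and $\s(M)$ is the set of permutations $\sigma$ of $V$ with $M_{v,\sigma(v)}=1$ for all $v$. We call $M$ a \emph{model} for a graph $G$ on $V$ if
\begin{equation}\label{model}
|\mu(\hat0,\pi)|=\#\{\sigma\in\s(M):\cyc(\sigma)=\pi\}
\end{equation}
for all $\pi$ in the bond lattice $\Pi_G$. Our main result, Theorem~\ref{main}, characterizes the graphs that have a model, constructs all of their models, and counts them. It also shows that allowing weights in place of zeros and ones gives no further graphs. The class is recognizable in polynomial time, and it is strictly larger than the class of incomparability graphs. For $\Gamma_{2n}$ there are exactly $4^{n-1}$ models, among them the two mentioned above.

The form of the characterization is borrowed from the theorems of Ghouila-Houri \cite{GH} and Gallai \cite{G} on transitive orientations. The closest determinantal result we know is that of Choffrut and Goldwurm \cite{CG}. They showed that the matrix of one particular automaton gives a determinantal formula for the M\"obius function of a trace monoid exactly when the commutation relation is transitively orientable. We allow all matrices indexed by $V$, and this is what enlarges the class.

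In Section~\ref{dow} we extend the Dowling analog of \eqref{LWeq} from \cite{LW} to every graph with a model. We also refine \eqref{LWgf} and its Dowling analog to a formula for the Whitney polynomial, which takes account of the M\"obius function on all intervals.

\section{Preliminaries}

\noindent{\bf Hyperplane arrangements.}
Let $\mathcal A$ be a central arrangement of rank $d$ with intersection lattice $\mathcal L(\mathcal A)$. Its \emph{Whitney polynomial} is
$$W_{\mathcal A}(s,t)=\sum_{X\le Y}\mu(X,Y)\,s^{\rk X}\,t^{d-\rk Y},$$
so that $W_{\mathcal A}(0,t)$ is the characteristic polynomial. If $\mathcal A$ is real, the coefficient of $s^k$ in $(-1)^dW_{\mathcal A}(-s,-1)$ is the number of faces of codimension $k$ \cite{Z}.

\medskip\noindent{\bf Bond lattices.}
Graphs are finite and simple. A set $S$ of vertices of $G$ is \emph{connected} if it is nonempty and the induced subgraph $G|_S$ is connected. The \emph{bond lattice} $\Pi_G$ consists of the partitions of $V$ into connected sets, ordered by refinement. Let $\nu_G(S)=|\mu_{\Pi_{G|_S}}(\hat0,\hat1)|$ if $S$ is connected, and let $\nu_G(S)=0$ otherwise. For $\pi\in\Pi_G$ we have
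$$\mu(\hat0,\pi)=\prod_{B\in\pi}(-1)^{|B|-1}\nu_G(B).$$
The value of $\nu_G$ is $1$ on a tree, and it is $2$ on a triangle with or without a pendant edge. A \emph{long hole} is an induced cycle of length at least five.

\medskip\noindent{\bf Cycles and principal minors.}
Let $M$ be a $V\times V$ matrix over a field, and let $M_S$ be its principal submatrix on $S$. For $S\ne\emptyset$ put
$$c_M(S)=\sum_\sigma\prod_{v\in S}M_{v,\sigma(v)},$$
where $\sigma$ runs over the permutations of $S$ with one cycle. A board is a model for $G$ exactly when $c_M(S)=\nu_G(S)$ for all connected $S$. In particular it is enough to study connected graphs.

We say that $M$ \emph{represents} $G$ if $\det M_S$ is $1$ for independent sets $S$ and $0$ for all other sets. With $X=\operatorname{diag}(x_v:v\in V)$, this says that
\begin{equation}\label{det}
\det(I+XM)=\sum_{S\text{ independent}}\ \prod_{v\in S}x_v.
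\end{equation}
Boards are regarded as matrices over $\mathbb Q$. The next lemma is the multilinear part of the classical expansions of $\log\det$ and of the logarithm of the independence polynomial (see \cite{SS} for the latter).

\begin{lemma}\label{minors}
The matrix $M$ represents $G$ if and only if $c_M(S)=\nu_G(S)$ for all nonempty $S\subseteq V$.
\end{lemma}

\begin{proof}
With $\pi$ running over all partitions of $S$, we have
$$\det M_S=\sum_\pi\prod_{B\in\pi}(-1)^{|B|-1}c_M(B),\qquad
\sum_{\rho\in\Pi_{G|_S}}\mu(\hat0,\rho)=\sum_\pi\prod_{B\in\pi}(-1)^{|B|-1}\nu_G(B).$$
The second expression is $1$ if $G|_S$ has no edge and is $0$ otherwise. Now use induction on $|S|$.
\end{proof}

So a board that represents $G$ is a model, and moreover $\cyc(\sigma)\in\Pi_G$ for all $\sigma\in\s(M)$.

\section{Permutation models for bond lattices}

\subsection{The classification}
Let $G$ be a connected graph on $V$. Two vertices are \emph{near} if their distance is two. An \emph{orientation} is a choice of one of the arrows $u\to v$, $v\to u$ for each near pair; the edges of $G$ are not oriented. Two sets of vertices are \emph{separated} if they are connected and disjoint and no edge joins them. An orientation is
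\begin{itemize}
\item \emph{coherent} if, whenever $C$ and $C'$ are separated, there are not both an arrow from $C$ to $C'$ and an arrow from $C'$ to $C$;
\item \emph{admissible} if it is coherent and no three neighbors of a vertex form a directed triangle.
\end{itemize}
An induced path $v_0v_1\cdots v_k$ is \emph{forward} if $v_{i-1}\to v_{i+1}$ for $0<i<k$. Paths of length $0$ or $1$ are always forward. The \emph{board of the orientation} has $M_{uv}=1$ exactly when there is a forward path from $u$ to $v$.

The \emph{conflict graph} $K(G)$ has the ordered near pairs as vertices. It has an edge between $(u,v)$ and $(v',u')$ whenever $u,u'\in C$ and $v,v'\in C'$ for some separated sets $C,C'$. In particular $(u,v)$ is adjacent to $(v,u)$. Coherent orientations are thus the same as proper colorings of $K(G)$ with the two colors ``arrow'' and ``not an arrow''.

Finally, let $S\subseteq V$ be nonempty. A component of $G-S$ is \emph{uniform} if each of its vertices is adjacent to all or none of $S$, and at least one is adjacent to all of $S$. Let $k_S$ be the number of uniform components.

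\begin{theorem}\label{main}
Let $G$ be a connected graph.
\begin{enumerate}
\item[(a)] Taking the board is a bijection from the admissible orientations to the models for $G$. Every model represents $G$.
\item[(b)] The following conditions are equivalent, and can be tested in polynomial time:
\begin{enumerate}
\item[(i)] $G$ has a model;
\item[(ii)] $K(G)$ is bipartite;
\item[(iii)] \eqref{det} holds for some $V\times V$ matrix over some field.
\end{enumerate}
\item[(c)] If these conditions hold and $K(G)$ has $\kappa$ components, the number of models is
$$2^{\kappa}\prod_{\emptyset\ne S\subseteq V}\frac{k_S!}{2^{\binom{k_S}2}}.$$
\item[(d)] In characteristic zero, every matrix satisfying \eqref{det} is conjugate to a model by a diagonal matrix.
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

\subsection{Admissible orientations give models}

\begin{lemma}\label{two}
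Fix a coherent orientation. If $C$ and $C'$ are separated, there are not both a forward path from $C$ to $C'$ and a forward path from $C'$ to $C$. Moreover,
\begin{itemize}
\item[(P)] if one induced path from $u$ to $v$ is forward, then all of them are.
\end{itemize}
\end{lemma}

\begin{proof}
Take a counterexample to the first assertion in which the total length of the two paths is least. Subpaths of forward paths are forward, so the interior vertices of both paths lie outside $C\cup C'$. Let $v_0\cdots v_k$, $k\ge2$, be the path from $C$ to $C'$. The vertex $v_1$ has a neighbor $w\in C'$, since otherwise we could add $v_1$ to $C$ and shorten the path. The sets $\{v_0\}$ and $C'\cup\{v_2,\dots,v_k\}$ are separated and $v_0\to v_2$, so $v_0\to w$. In the same way the other path gives an arrow from $C'$ to $C$. This contradicts coherence.

Now suppose that there is a forward path from $u$ to $v$, and that an induced path $w_0\cdots w_l$ from $u$ to $v$ has $w_{j+1}\to w_{j-1}$. Then the sets $\{w_0,\dots,w_{j-1}\}$ and $\{w_{j+1},\dots,w_l\}$ violate the first assertion.
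\end{proof}

\begin{lemma}\label{acyclic}
Fix an admissible orientation, and let $C_1,\dots,C_r$, $r\ge2$, be pairwise separated. There cannot be forward paths $P_i$ from $C_i$ to $C_{i+1}$ for all $i$ modulo $r$.
\end{lemma}

\begin{proof}
Let $v_0\cdots v_k$ be a forward path. Suppose that $z$ lies on it or has a neighbor on it, but is neither equal nor adjacent to $v_0$ or $v_k$. We claim that there is a forward path from $v_0$ to $z$ or from $z$ to $v_k$.

This is clear if $z$ is on the path. Otherwise let $v_i$ and $v_j$ be the first and last neighbors of $z$. If neither of the induced paths $v_0\cdots v_iz$ and $zv_j\cdots v_k$ is forward, then $z\to v_{i-1}$ and $v_{j+1}\to z$. There are three cases, each impossible.
\begin{itemize}
\item If $j=i$, then $z\to v_{i-1}\to v_{i+1}\to z$ is a directed triangle of neighbors of $v_i$.
\item If $j=i+1$, then coherence fails for $\{v_{i-1}\}$ and $\{z,v_{i+1}\}$.
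\item If $j\ge i+2$, then $v_0\cdots v_izv_j\cdots v_k$ is induced and not forward, contrary to (P).
\end{itemize}

Now take a counterexample to the lemma with $r$ least. By Lemma~\ref{two}, $r\ge3$. Suppose that some $P_i$ with $2\le i\le r-1$ contains a vertex of $C_1$ or a neighbor of one. The claim gives a forward path from $C_i$ to $C_1$ or from $C_1$ to $C_{i+1}$, and hence a smaller counterexample. So no such $P_i$ exists, and $C_2\cup P_2\cup\dots\cup P_{r-1}\cup C_r$ is separated from $C_1$. Then $P_1$ and $P_r$ contradict Lemma~\ref{two}.
\end{proof}

\begin{lemma}\label{rows}
If $|V|\ge2$, the board $M$ of an admissible orientation has two equal rows or two equal columns.
\end{lemma}

\begin{proof}
First, $\to$ is transitive on the neighbors of any vertex. Indeed, if $u\to v\to w$ are such neighbors, then $u$ and $w$ are nonadjacent by coherence, and $u\to w$ by admissibility. Hence every nonempty set $A$ of neighbors of a vertex has a \emph{source}, that is, an element $a$ receiving no arrow from $A$. We have $M_{ab}=1$ for all $b\in A$.

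If $G$ is complete, all entries of $M$ are $1$. Otherwise choose a connected set $C$ that is maximal subject to the existence of a vertex outside $C$ with no neighbor in $C$. Let $Z$ be the set of all such vertices, and let $S=V\setminus(C\cup Z)$. Then $S\ne\emptyset$ because $G$ is connected. By maximality, every vertex of $S$ is adjacent to every vertex of $Z$.

Choose $c\in C$ with a neighbor in $S$. The set $Z\cup\{c\}$ consists of neighbors of one vertex, and $c$ is near every vertex of $Z$. Reversing all arrows transposes $M$, so we may assume that $c$ receives an arrow from $Z$. Let $z$ be a source of $Z\cup\{c\}$. Then $z\in Z$ and $z\to c$. Let $s$ be a source of $S$, which is a set of neighbors of $z$.

Rows $z$ and $s$ have only ones in the columns $Z\cup S$. Given $y\in C$, take a shortest path $sc_1\cdots y$ in $C\cup\{s\}$. Then $zsc_1\cdots y$ is induced, and $z\to c_1$ by coherence for $\{z\}$ and $C$. So one of these two paths is forward if and only if the other is, and (P) gives $M_{zy}=M_{sy}$.
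\end{proof}

\begin{proposition}\label{suff}
The board $M$ of an admissible orientation represents $G$.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_r$ be the components of $G|_S$. By Lemma~\ref{acyclic}, they can be ordered so that $M_S$ is block triangular with diagonal blocks $M_{C_i}$. The orientation restricts to an admissible orientation of $G|_{C_i}$, and by (P) the board of the restriction is $M_{C_i}$. So $\det M_{C_i}$ is $1$ if $|C_i|=1$, and it is $0$ otherwise by Lemma~\ref{rows}.
\end{proof}

\subsection{Every model comes from an admissible orientation}
We begin with two tests for coherence.

\begin{lemma}\label{local}
For an orientation of $G$, the following are equivalent.
\begin{enumerate}
\item It is coherent.
\item It satisfies {\rm(P)} and the following condition {\rm(Q)}: if $u,u',v$ have a common neighbor, $u$ is adjacent to $u'$, and $v$ is near both, then $u\to v$ if and only if $u'\to v$.
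\item The graph $G$ has no long hole, and the coherence condition holds for all separated sets with $|C|+|C'|\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (P) excludes long holes. To see this, let $w_1\cdots w_l$ be one, and give $w_i$ the sign $+$ if $w_{i-1}\to w_{i+1}$ and the sign $-$ otherwise. Comparing the two paths around the hole between $w_{i-1}$ and $w_{i+1}$ shows that nonadjacent vertices have opposite signs. But the complement of a cycle of length $l\ge5$ is not bipartite. Hence, by Lemma~\ref{two}, (1) implies (2) and (3).

Assume (2) or (3). In both cases $G$ has no long hole. Let $C$ and $C'$ be separated, and call a path $ucv$ with $u\in C$ and $v\in C'$ a \emph{link}. We must show that the arrows between the ends of links all have the same direction.

First consider links with the same middle vertex $c$. We can change one end at a time, so it is enough to compare $ucv$ and $u'cv$. By following a shortest path in $C$, we may also assume that $u$ and $u'$ are joined by an induced path in $C$ with no interior vertex adjacent to $c$. As there is no long hole, this path is $uu'$ or $uzu'$. Under (3) we are done. Under (2), the first case is (Q). In the second case, apply (P) to $zucv$ and $zu'cv$ if $z\to c$, and to their reverses if $c\to z$.

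Next let $c\ne c'$ be middle vertices of links. Let $u_1\cdots u_a$ be a shortest path in $C$ from a neighbor of $c$ to a neighbor of $c'$, and let $v_1\cdots v_b$ be such a path in $C'$. It is enough to compare $u_1cv_1$ with $u_ac'v_b$. The absence of long holes gives $a,b\le2$, whether or not $c$ and $c'$ are adjacent. This settles case (3). Under (2), the path $u_1\cdots u_ac'v_b\cdots v_1$ is induced and has the same ends as $u_1cv_1$. So $u_1\to v_1$ implies $u_a\to v_b$, and the converse holds by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Proposition~\ref{suff} and Lemma~\ref{minors}, the board of an admissible orientation represents $G$ and is a model. By (P), the board determines the orientation.

Conversely, let $M$ be a model. The equation $c_M(S)=\nu_G(S)$ for a vertex and for an edge shows that $M_{uv}=1$ when $u$ and $v$ are equal or adjacent. For an induced path $ucv$ it gives $M_{uv}+M_{vu}=1$. So we obtain an orientation by putting $u\to v$ when $u,v$ are near and $M_{uv}=1$. We prove by induction on $k$ that
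\begin{equation}\label{path}
\text{for an induced path $v_0\cdots v_k$, the entry $M_{v_0v_k}$ is $1$ if it is forward and $0$ if not.}
\end{equation}

The cases $k\le2$ are done. Let $k\ge3$ and $S=\{v_0,\dots,v_k\}$. Every orientation of a path graph is admissible. Let $M'$ be the board of the orientation induced on $G|_S$. Then $c_{M'}(S)=1=c_M(S)$. By induction, $M_S$ and $M'$ agree except possibly in the entries $p=M_{v_0v_k}$ and $q=M_{v_kv_0}$. Call the corresponding entries of $M'$ $p'$ and $q'$. No cyclic permutation of $S$ uses both entries, so
\begin{equation}\label{corner}
a(p-p')+b(q-q')=0.
\end{equation}
Here $a$ counts the Hamiltonian paths from $v_k$ to $v_0$ in the digraph with adjacency matrix $M'$, and $b$ counts those from $v_0$ to $v_k$. Both numbers are positive.

If neither the path nor its reverse is forward, then $p'=q'=0$, and so $p=q=0$. Otherwise we may assume that the path is forward, so that $(p',q')=(1,0)$. Then $a\le c_{M'}(S)=1$. Also $b\ge2$, because of the paths $v_0v_1v_2v_3\cdots v_k$ and $v_0v_2v_1v_3\cdots v_k$. Thus \eqref{corner} reads $p+bq=1$, and $(p,q)=(1,0)$. This proves \eqref{path}.

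It follows that $M$ is the board of the orientation and that (P) holds. If (Q) fails, we have, say, $u\to v\to u'$ with $u,u'$ adjacent and with a common neighbor $c$ of all three. Then $M$ allows the three cycles $(c,v,u',u)$, $(u,v,c,u')$ and $(u,v,u',c)$, whereas $\nu_G=2$ on these four vertices. So the orientation is coherent by Lemma~\ref{local}. Finally, a directed triangle of neighbors of $c$ would give three cycles on a set with $\nu_G=1$. So the orientation is admissible.
\end{proof}

\subsection{Existence and enumeration of models}

\begin{lemma}\label{triangle}
Suppose that a coherent orientation has a directed triangle $u_1\to u_2\to u_3\to u_1$ whose set $S$ of common neighbors is nonempty. Then $u_1,u_2,u_3$ lie in three distinct uniform components of $G-S$.
\end{lemma}

\begin{proof}
By coherence, every path joining two of the $u_i$ contains a neighbor of the third. Suppose that some path in $G-S$ joins two of them. Take a shortest one over all three pairs, say from $u_1$ to $u_2$, of length $l\ge2$. It contains a neighbor $w$ of $u_3$. This gives walks in $G-S$ from $u_3$ to $u_1$ and from $u_3$ to $u_2$ of total length $l+2$. Thus $2l\le l+2$, so $l=2$ and $w\in S$, a contradiction. Hence the $u_i$ lie in distinct components $C_i$ of $G-S$.

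Suppose that $v\in C_1$ has a neighbor in $S$ and a nonneighbor $s\in S$. Then $v$ is near $u_2$ and $u_3$. Coherence for $C_1,C_2$ and for $C_1,C_3$ gives $u_3\to v\to u_2$. But $\{v\}$ and $\{u_2,s,u_3\}$ are separated. So $C_1$ is uniform, and likewise so are $C_2$ and $C_3$.
\end{proof}

\begin{proposition}\label{count}
If $K(G)$ is bipartite, the number of admissible orientations is given by the formula in Theorem~\ref{main}(c). In particular it is positive.
\end{proposition}

\begin{proof}
Let $C\ne C'$ be uniform components of $G-S$. If $u\in C$ and $v\in C'$ are near, their set of common neighbors is exactly $S$. So the pair determines $S$, $C$ and $C'$. Furthermore, any separated sets containing $u$ and $v$ respectively must avoid $S$, and so they lie in $C$ and $C'$. Therefore the ordered near pairs with one vertex in $C$ and the other in $C'$ form a single component of $K(G)$.

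A coherent orientation is a choice of one of two colorings for each of the $\kappa$ components of $K(G)$. For each $S$, we have just seen that $\binom{k_S}2$ of these choices amount to a tournament on the uniform components of $G-S$. Different sets $S$ involve different components of $K(G)$. A directed triangle in one of these tournaments gives a directed triangle of neighbors of a vertex of $S$, and Lemma~\ref{triangle} gives the converse. So the orientation is admissible exactly when all the tournaments are transitive.
\end{proof}

The next lemma is a case of the fact that principal minors detect reducibility; compare \cite{HL}.

\begin{lemma}\label{block}
Let $M$ represent $G$ over any field, and let $C,C'$ be separated. Then $M$ vanishes on $C\times C'$ or on $C'\times C$. Putting $u\to v$ when $u,v$ are near and $M_{uv}\ne0$ defines a coherent orientation.
\end{lemma}

\begin{proof}
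Call $(u,v)$ an arc if $M_{uv}\ne0$. Since $M_{uv}M_{vu}=1$ on edges, every edge gives arcs in both directions. If the first assertion fails, there is therefore a cycle of arcs $a_0\cdots a_ib_0\cdots b_j$ with the $a$'s in $C$ and the $b$'s in $C'$. Choose one with the fewest vertices, and let $S$ be its vertex set.

By minimality, the only arcs between the $a$'s and the $b$'s are $(a_i,b_0)$ and $(b_j,a_0)$, and no arc among the $a$'s or among the $b$'s raises the index by more than one. So there is no other Hamiltonian cycle of arcs on $S$, and $c_M(S)\ne0$. As $S$ is disconnected, this contradicts Lemma~\ref{minors}.

For an induced path $ucv$ we have $c_M(\{u,c,v\})=1$, so at least one of $M_{uv},M_{vu}$ is nonzero. The second assertion now follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)--(d)]
Part (a) shows that (i) implies (iii), and Lemma~\ref{block} shows that (iii) implies (ii). Proposition~\ref{count} and part (a) show that (ii) implies (i), and they prove (c).

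For the algorithm we use Lemma~\ref{local}(3). There is a long hole exactly when some induced path $abcd$ has its ends in one component after all neighbors of $b$ or $c$ other than $a,d$ are deleted. If there is no long hole, it remains to $2$-color the spanning subgraph of $K(G)$ defined by separated sets with $|C|+|C'|\le4$. Both steps take polynomial time.

For (d), let $M$ represent $G$, and orient as in Lemma~\ref{block}. By Lemma~\ref{local}, every induced cycle has length three or four. Let $\zeta$ be the product of the entries of $M$ around such a cycle. For a triangle, $\zeta+\zeta^{-1}=2$, so $\zeta=1$. For an induced cycle $ucvc'$ with $u\to v$, we have
$$M_{uv}M_{vc}M_{cu}=1=M_{uv}M_{vc'}M_{c'u},$$
so again $\zeta=1$. By splitting along chords we see that the product around every cycle of $G$ is $1$. After a diagonal conjugation we may therefore assume that $M_{uv}=1$ on all edges.

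Now \eqref{path} holds for $k\le2$, and we repeat the induction, in which \eqref{corner} remains valid. If neither direction of the path is forward, then $ap+bq=0$ and $pq=0$, so $p=q=0$. If the path is forward, Lemma~\ref{block} applied to $\{v_0\}$ and $\{v_2,\dots,v_k\}$ gives $q=0$, and so $p=1$. Thus $M$ is a board, and it is a model by Lemma~\ref{minors}.
\end{proof}

\begin{example}\label{poset}
Let $G$ be the incomparability graph of a poset $P$, and assume that $G$ is connected. Of two separated sets, one lies entirely below the other in $P$. Directing every arrow upward is therefore admissible, and an induced path of length at least two is forward exactly when its first vertex is below its last. The resulting model is the known one, in which $M_{uv}=0$ exactly when $v<_Pu$.
\end{example}

\begin{example}
Let $G$ be a connected intersection graph of directed paths in an oriented tree. If two of these paths are near, the segment of the tree joining them lies in a third path. So this segment is directed, and we orient the pair accordingly. Separated sets cover disjoint subtrees, and every segment joining these contains the shortest one. Hence the orientation is coherent, and $G$ has a model.

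If $G$ is itself a tree, Theorem~\ref{main}(c) gives $\prod_v(\deg v)!$ models. The tree with three legs of length two is not an incomparability graph, yet it has $48$ models.
\end{example}

\begin{example}
The bipartite graph formed by three $4$-cycles sharing one edge $vv'$ has no long hole and no model. Indeed, the three neighbors of $v$ other than $v'$ are pairwise near, and any two of them are joined by a path avoiding the neighbors of the third. So each would have to be a source or a sink of the triangle of arrows, which is impossible.
\end{example}

\subsection{The (type A) homogenized Linial arrangement}
For $1\le i<j\le2n$, let $R(i,j)$ be the subset of $\{i,j\}$ that contains $i$ if $i$ is even and contains $j$ if $j$ is odd. For $T\subseteq\{2,\dots,2n-1\}$, let $M^T$ be the board with ones on the diagonal and, for $i<j$,
$$M^T_{ij}=1\iff R(i,j)\subseteq T,\qquad M^T_{ji}=1\iff R(i,j)\cap T=\emptyset.$$

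\begin{theorem}\label{gamma}
The models for $\Gamma_{2n}$ are exactly the $4^{n-1}$ boards $M^T$. In particular each $\s(M^T)$ has $h_n$ elements, of which $g_n$ are cycles of length $2n$.
\end{theorem}

\begin{proof}
The near pairs are the pairs of equal parity. Any two disjoint edges are joined by an edge, so one of any two separated sets is a single vertex $v$. Delete $v$ and its neighbors. The only possible nonsingleton component of what remains is $\{1,\dots,v-1\}$ if $v$ is odd, and $\{v+1,\dots,2n\}$ if $v$ is even.

The coherent orientations thus correspond to the sets $T$ as follows. For odd $i<j$ we have $i\to j$ exactly when $j\in T$, and for even $i<j$ we have $i\to j$ exactly when $i\in T$. All are admissible, since the largest of three odd vertices and the smallest of three even vertices is a source or a sink among the three.

It remains to find the entries for even $i$ and odd $j>i$. The induced path $i,1,2n,j$ is forward exactly when $i,j\in T$, and its reverse is forward exactly when $i,j\notin T$. Now apply (P) and Theorem~\ref{main}(a). The counts $h_n$ and $g_n$ follow from \eqref{model} and the results of \cite{H,LW} quoted above.
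\end{proof}

The set $T=\{3,5,\dots,2n-1\}$ gives \eqref{LWeq}, and $T=\{2,\dots,2n-1\}$ gives the permutations with only even-odd drops. One can pass between the various $T$ by moving double ascents and double descents within cycles, as Lin and Yan \cite{LY} do for these two sets. What Theorem~\ref{gamma} adds is that no other board works.

Example~\ref{poset} also gives the M\"obius function on arbitrary intervals.

\begin{corollary}
Let $\pi\le\rho$ in $\Pi_{\Gamma_{2n}}$. Then $|\mu(\pi,\rho)|$ is the number of permutations $\tau$ of the blocks of $\pi$ such that merging the blocks in each cycle gives $\rho$ and, whenever $\max\tau(B)<\min B$, the block $B$ has an even element and $\tau(B)$ has an odd element.
\end{corollary}

\begin{proof}
Put $u<_Pv$ if $u<v$ and $u,v$ are nonadjacent. This is a partial order with incomparability graph $\Gamma_{2n}$. The interval $[\pi,\hat1]$ is the bond lattice of the graph obtained by contracting the blocks of $\pi$. That graph is the incomparability graph of the order in which $B'<B$ when $B'$ lies entirely below $B$ in $P$. The stated condition says that $\tau(B)<B$ never holds.
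\end{proof}

\section{Dowling arrangements}\label{dow}

Let $m\ge1$ and $\omega=e^{2\pi i/m}$. For a graph $G$ on a linearly ordered set $V$ and a subset $U\subseteq V$, define an arrangement in $\mathbb C^V$ by
$$\mathcal A^m(G,U)=\{z_u=\omega^\ell z_v: uv\in E(G),\ \ell\in\mathbb Z_m\}\cup\{z_u=0:u\in U\}.$$
The homogenized Linial--Dowling arrangement of \cite{LW} is
$$\mathcal H^m_{2n-1}=\{x_i-\omega^\ell x_j=y_i:1\le i<j\le n,\ \ell\in\mathbb Z_m\}\cup\{x_i=y_i:1\le i\le n\}.$$
Put $z_{2i-1}=x_i-y_i$ and $z_{2j-2}=x_j$ for $j\ge2$, and drop one inessential coordinate. Then $\mathcal H^m_{2n-1}$ becomes $\mathcal A^m(G,U)$ with $G=\Gamma_{2n}|_{[2n-1]}$ and $U$ the set of odd vertices. For $m=1$ its lattice is that of $\mathcal H_{2n-1}$, and for $m=2$ it is the complexified type B arrangement.

We count points in the manner of \cite{Z2,A}. For $t=mr+1$, let
$$\Omega=\{0\}\cup\{a\omega^\ell:a\in[r],\ \ell\in\mathbb Z_m\}.$$
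A flat $Y$ contains $t^{\dim Y}$ points of $\Omega^V$. By M\"obius inversion, the number of points of $\Omega^V$ for which $X$ is the smallest flat containing them is
\begin{equation}\label{points}
\sum_{Y\ge X}\mu(X,Y)\,t^{\dim Y}.
\end{equation}

Let $M$ be a board representing $G$, for instance a principal submatrix of a model for a connected graph having $G$ as an induced subgraph. A \emph{marked permutation} consists of
\begin{itemize}
\item a permutation $\sigma\in\s(M)$;
\item labels $\ell(v)\in\mathbb Z_m$, with all cycle minima labeled $0$;
\item a set of marked cycles, each containing an element of $U$ or a nonzero label.
\end{itemize}
Its \emph{support} is the subspace on which $z_v=0$ for $v$ in a marked cycle, and $z_v=\omega^{\ell(v)}z_{\min\gamma}$ for $v$ in an unmarked cycle $\gamma$.

\begin{theorem}\label{dowmob}
Every support is a flat of $\mathcal A^m(G,U)$, and each flat $X$ is the support of exactly $|\mu(\hat0,X)|$ marked permutations.
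\end{theorem}

\begin{proof}
Let $X$ be a subspace specified by a set $B_0$ of vanishing coordinates and labeled blocks $B_1,\dots,B_k$ of proportional coordinates. All flats and all supports have this form. By Lemma~\ref{minors}, the number of marked permutations with support $X$ is $N\prod_{i\ge1}\nu_G(B_i)$, where
$$N=\sum_{\sigma\in\s(M_{B_0})}\ \prod_{\gamma}\bigl(m^{|\gamma|-1}-\epsilon_\gamma\bigr).$$
Here $\gamma$ runs over the cycles of $\sigma$, and $\epsilon_\gamma$ is $1$ if $\gamma$ avoids $U$ and $0$ otherwise.

After a rescaling of coordinates, the hyperplanes containing $X$ form the product of $\mathcal B=\mathcal A^m(G|_{B_0},U\cap B_0)$ and the graphic arrangements of the graphs $G|_{B_i}$. So $X$ is a flat exactly when $\mathcal B$ is essential and $B_1,\dots,B_k$ are connected. Let $\chi(t)=\sum_{Y\in\mathcal L(\mathcal B)}\mu(\hat0,Y)t^{\dim Y}$. Its constant term is the M\"obius invariant of $\mathcal B$ if $\mathcal B$ is essential, and is $0$ otherwise. It therefore suffices to prove that $|\chi(0)|=N$.

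A point of $\Omega^{B_0}$ avoids $\mathcal B$ exactly when its zero coordinates form an independent set $Z$ disjoint from $U$ and the absolute values of its other coordinates form a proper $r$-coloring. The indicator of independence is $\det M_Z$. By \eqref{model}, the number of proper $r$-colorings of $G|_S$ is $\sum_{\sigma\in\s(M_S)}\sgn(\sigma)r^{|\cyc(\sigma)|}$. Each nonzero coordinate has $m$ possible arguments. Summing over $Z$ and using \eqref{points}, we get
$$\chi(t)=\sum_{\sigma\in\s(M_{B_0})}\sgn(\sigma)\prod_\gamma\bigl(m^{|\gamma|-1}(t-1)+\epsilon_\gamma\bigr).$$
Hence $\chi(0)=(-1)^{|B_0|}N$.
\end{proof}

To recover \cite[Theorem 4.3]{LW}, take $\mathcal H^m_{2n-1}$ and the board of D-permutations on $[2n-1]$. Write each marked cycle with its minimum last, concatenate these words in increasing order of minima, and append $2n$. The result is the distinguished cycle used there. The choice $G=\Gamma_{2n}$, $U=\emptyset$, $m=2$ gives a type D analog, for the arrangement $\{x_i\pm x_j=y_i:1\le i<j\le n+1\}$.

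We turn to the Whitney polynomial $W^m_n(s,t)$ of $\mathcal H^m_{2n-1}$. Let $\Lambda$ be the set of integer triples $(p,q,\delta)$ with $p\ge q\ge0$ and $\delta\in\{0,1\}$. Define functions on $\Lambda$ by
$$\alpha=mq+sm(p-q)+s\delta,\qquad\beta=t-1-mp+sm(p-q)+s^\delta.$$
A \emph{step} in $\Lambda$ raises one coordinate by $1$. A step leaving $(p,q,\delta)$ has weight $t-1-mp$, $(1-s)m(p-q)$ or $s$, according as it raises $p$, $q$ or $\delta$.

\begin{theorem}\label{whitney}
For all $m\ge1$,
$$\sum_{n\ge1}W^m_n(s,t)\,x^n=\sum_{k\ge1}\sum_\lambda\frac{w(\lambda)\,\beta(\lambda_1)\cdots\beta(\lambda_{k-1})\,x^k}{\prod_{i=1}^k\bigl(1-\alpha(\lambda_i)\beta(\lambda_i)x\bigr)},$$
where $\lambda=(\lambda_0,\dots,\lambda_k)$ runs over the paths of $k$ steps in $\Lambda$ starting at $\lambda_0=(0,0,0)$, and $w(\lambda)$ is the product of the weights of the steps.
\end{theorem}

\begin{proof}
The coefficients of $x^n$ are polynomials in $t$, so we may take $t=mr+1$. By \eqref{points}, $W^m_n=\sum_zs^{\rk z}$, where $z\in\Omega^{2n-1}$ and $\rk z$ is the rank of the set of hyperplanes containing $z$.

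Group the indices into classes according to $|z_i|$. The rank is a sum over the classes. In the class of $0$, every index from the first odd one onward contributes $1$. In any other class, an index contributes $1$ exactly when it comes after the first odd index and not after the last even index. So in such a class an even index has weight $s$ if an odd index precedes it, and weight $1$ otherwise. The first odd index has weight $1$. Each subsequent odd index has weight $s+(1-s)\epsilon$, where $\epsilon$ is the indicator that the class has no later even index.

Expand these sums from left to right, and call a class \emph{closed} once the term $(1-s)\epsilon$ has been chosen. A closed class accepts no more even indices, and its later odd indices have total weight $1$. Now choose $z_1,z_2,\dots$ in turn. Record the number $p$ of nonzero classes that have an odd index, the number $q$ of closed classes, and the indicator $\delta$ that the class of $0$ has an odd index.

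An even coordinate leaves this state unchanged and has total weight $\beta$. An odd coordinate either leaves it unchanged, with total weight $\alpha$, or makes one of the three steps, with the stated weight. The $n$ odd coordinates alternate with the $n-1$ even ones, and $\alpha(0,0,0)=0$. Summing a geometric series at each of the states $\lambda_1,\dots,\lambda_k$ gives the formula.
\end{proof}

When $s=0$, the coordinate $\delta$ stays $0$ and $\beta=t-mp$. The odd choices that preserve $p$ then have total weight $mp$, whatever the value of $q$. Forgetting $q$ gives the generating function of \cite[Theorem 4.4]{LW}, which is \eqref{LWgf} for $m=1$. This special case of the count is close to Hetyei's recurrence in \cite{H}.

For $m=1$ and $m=2$, the polynomial $-W^m_n(-s,-1)$ enumerates the faces of the type A and type B arrangements by codimension. For example,
$$-W^1_3(-s,-1)=56+152s+158s^2+76s^3+16s^4+s^5,$$
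whose constant term is the median Genocchi number $h_3$.

\end{document}
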